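**Degeneracy and the compression of types over finite sets**

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a local form of the Sauer–Shelah lemma: a family of finite φ-types can be realized by no more elements than there are shattered sets inside their domains. As a consequence, in VC dimension $d$, every pairwise inconsistent family of finite types has a proper unlabeled compression scheme of size $d$. More generally, if a class admits a preference order of degeneracy $\Delta$, then all of its finite types compress to $d$ points and $\log_2\Delta$ bits, and also to size $O(d\log\log(\Delta+4))$, over a domain of any cardinality. We also show that schemes of polynomial size cannot, in general, output a vote of polynomially many types.

## Introduction

Chernikov and Simon [CS] proved that types over finite sets are uniformly definable in NIP theories. The statement for a single NIP formula is due to Eshel and Kaplan [EK]. The main remaining question is how many parameters are needed. Its combinatorial form (see [JL]) is the sample compression conjecture of Floyd and Warmuth [FW]: in VC dimension $d$, a type over a finite set can be recovered from its restriction to $O(d)$ points.

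Moran and Yehudayoff [MY] obtained the bound $2^{O(d)}$, and Cai et al. [C+] obtained $O(d^2\log^2 d)$. This has since been improved to $O(d^2)$; see [HS2] for references. For a class with $N$ members, Zhou, Rong and Lin [ZRL] obtained $O(d\log\log N)$. The stronger forms of the conjecture are false. Unlabeled schemes of size $d$, conjectured in [KW], need not exist [PT]. Proper schemes always exist [Ch], but may have exponential size [HS2].

**We do not settle the conjecture, and we do not improve the worst-case bound $O(d^2)$.** What we prove is partial: we identify a parameter that must be very large in every counterexample.

Fix a well-order of the class, and complete each finite type to its first extension. A *basis* is a finite type which is minimal with a given completion. The *degeneracy* of the order is the supremum, over all members of the class, of the number of bases having that member as their completion.

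**Theorem.** *Let $C$ have VC dimension at most $d$, where $d\ge1$, and let it have a well-order of degeneracy at most $\Delta<\omega$.*

1. *$C$ has a proper unlabeled compression scheme keeping at most $d$ points and one of $\Delta$ tags.*
2. *$C$ has a compression scheme of total size $O\big(d\,(1+\ln_+\frac{\ln 2\Delta}{d})\big)$.*

Here $\ln_+t=\max(0,\ln t)$. Nothing is assumed about the size of the class, of its domain, or of the bases. Thus the conclusion conjectured in [KW] holds when $\Delta=1$, and the one conjectured in [FW] holds when $\Delta\le 2^{O(d)}$. If a class requires size $Kd$ with $K$ large, then every well-order of it has degeneracy doubly exponential in $K$.

In the first section we prove the local Sauer–Shelah lemma. It holds for arbitrary families of finite types, and it shows that the conjecture cannot be refuted by counting kernels. In Section 2 we deduce the theorem, and apply the method to teaching sets and to query algorithms, where no hypothesis on degeneracy is needed. In the last section we derive from [HS2] a lower bound for schemes that output a vote.

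The tools are classical. The linear algebra behind the Sauer–Shelah lemma goes back to Frankl and Pach [FP]; see also [ARS]. Matchings between concepts and small sets were used for maximum classes in [KW]. Compression along a preference order is studied in [DKSZ], where the retained sample itself determines the first extension. The term degeneracy comes from LP-type problems [MŠ]. The new observation is that the linear algebra is local, and that this gives Hall's condition for every subfamily at once.

## Preliminaries

### 0.1. Types and samples

We fix a set $A$ and a non-empty $C\subseteq 2^A$, whose members are called *concepts*. The motivating example is $C=S_\varphi(A)$.

A *sample* is a function $p$ from a finite set $\operatorname{dom}p\subseteq A$ to $\{0,1\}$ such that
$$[p]=\{c\in C: p\subseteq c\}$$
is non-empty. For $C=S_\varphi(A)$, the samples are the $\varphi$-types over finite subsets of $A$.

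A finite $T\subseteq A$ is *shattered* if every function $T\to\{0,1\}$ is a sample. The *VC dimension* of $C$ is the supremum of the sizes of shattered sets. For $S_\varphi(A)$, it is at most the VC co-dimension of $\varphi$ in the terminology of [CS]. Given a family $\mathcal P$ of samples, we let
$$\operatorname{sh}(\mathcal P)=\{T: T\text{ is shattered and }T\subseteq\operatorname{dom}p\text{ for some }p\in\mathcal P\}.$$

For finite $T\subseteq A$, define $\chi_T:C\to\mathbb Q$ by $\chi_T(c)=\prod_{a\in T}c(a)$. The following is standard, and we recall the proof.

**Fact 1.** *For every sample $p$, the function $1_{[p]}$ lies in the span of the functions $\chi_T$ with $T\subseteq\operatorname{dom}p$ shattered.*

*Proof.* For finite $T\subseteq A$ and any $q:T\to\{0,1\}$, consider the function
$$\pi_q(c)=\prod_{q(a)=1}c(a)\prod_{q(a)=0}(1-c(a)).$$
It equals $\pm\chi_T$ plus a linear combination of the $\chi_{T'}$ with $T'\subsetneq T$. In particular $1_{[p]}=\pi_p$ is in the span of the $\chi_T$ with $T\subseteq\operatorname{dom}p$.

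If such a $T$ is not shattered, take $q:T\to\{0,1\}$ which is not a sample. Then $\pi_q$ vanishes on $C$, so $\chi_T$ is a combination of the $\chi_{T'}$ with $T'\subsetneq T$. We conclude by induction on $|T|$. ∎

### 0.2. Compression schemes

A *compression scheme* for a family $\mathcal P$ of samples, with kernel size $k$ and a finite set $I$ of tags, consists of two maps.

- The first assigns to each $p\in\mathcal P$ a set $T\subseteq\operatorname{dom}p$ with $|T|\le k$, called the *kernel*, and a tag $i\in I$.
- The second assigns to $(p|_T,i)$ a function $\rho(p|_T,i)\in 2^A$, which is required to extend $p$.

The *total size* is $k+\log_2|I|$. The scheme is *unlabeled* if $\rho$ depends only on $(T,i)$, and *proper* if its values are in $C$. A scheme for $C$ is a scheme for the family of all samples.

**Fact 2** [ZRL, Corollary 4]. *Let $d\ge1$. A class with at most $N$ members and VC dimension at most $d$, on any domain, has a scheme with a single tag and kernel size $O\big(d\,(1+\ln_+\frac{\ln 2N}{d})\big)$.*

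### 0.3. Matchings

**Fact 3** [Ha]. *Let $(X_j)_{j\in J}$ be a family of finite sets, with $J$ of any cardinality. Assume that $|\bigcup_{j\in J_0}X_j|\ge|J_0|$ for every finite $J_0\subseteq J$. Then there are pairwise distinct elements $x_j\in X_j$ for $j\in J$.*

## 1. A local Sauer–Shelah lemma

Fix a well-order $<$ of $C$. For a sample $p$, let $\hat p$ be the least element of $[p]$.

**Theorem 4.** *For every finite family $\mathcal P$ of samples,*
$$|\{\hat p:p\in\mathcal P\}|\le|\operatorname{sh}(\mathcal P)|.$$

*Proof.* Let $c_1<\dots<c_n$ list the concepts $\hat p$ for $p\in\mathcal P$, and choose $p_i\in\mathcal P$ with $\hat p_i=c_i$. Then $c_i\in[p_i]$, while $c_j\notin[p_i]$ for $j<i$. So the matrix $\big(1_{[p_i]}(c_j)\big)_{i,j}$ is triangular with ones on the diagonal, and the functions $1_{[p_1]},\dots,1_{[p_n]}$ are linearly independent. By Fact 1, they all lie in the span of $\{\chi_T:T\in\operatorname{sh}(\mathcal P)\}$. ∎

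If $A$ is finite and $\mathcal P=C$, this is Pajor's form of the Sauer–Shelah lemma: a class shatters at least as many sets as it has members. The gain in Theorem 4 is that a shattered set is counted only if it lies in the domain of a *single* member of $\mathcal P$. For a sparse family, there can be far fewer of these than shattered subsets of the union of the domains.

**Corollary 5.** *Let $C$ have VC dimension at most $d$, and let $\mathcal P$ be a finite family of samples. Let $n$ be the number of sets of size at most $d$ contained in the domain of some member of $\mathcal P$. Then there is a set of at most $n$ concepts containing an extension of each member of $\mathcal P$.*

**Remark 6.** A natural way to bound compression from below is to exhibit a family of samples which needs more reconstructed functions than it has possible kernels. A count of this kind gives unbounded compression size for partial concept classes of VC dimension one [AHHM]. Corollary 5 shows that for total classes such a count never excludes kernel size $d$, however the family is chosen, even for proper unlabeled schemes with one tag.

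## 2. Compression and degeneracy

### 2.1. Families with few repetitions

**Proposition 7.** *Let $\mathcal P$ be any family of samples, and let $1\le\Delta<\omega$. Assume that for each $c\in C$ there are at most $\Delta$ samples $p\in\mathcal P$ with $\hat p=c$. Then there is an injective map*
$$p\mapsto(T_p,i_p)$$
*on $\mathcal P$ such that $T_p\subseteq\operatorname{dom}p$ is shattered and $1\le i_p\le\Delta$.*

*Proof.* Let $X_p=\operatorname{sh}(\{p\})\times\{1,\dots,\Delta\}$, which is a finite set. For finite $\mathcal Q\subseteq\mathcal P$, Theorem 4 gives
$$\Big|\bigcup_{p\in\mathcal Q}X_p\Big|=\Delta\,|\operatorname{sh}(\mathcal Q)|\ge\Delta\,|\{\hat p:p\in\mathcal Q\}|\ge|\mathcal Q|.$$
Now apply Fact 3. ∎

**Corollary 8.** *Let $C$ have VC dimension at most $d$, and assume that each concept extends at most $\Delta$ members of $\mathcal P$. Then $\mathcal P$ has a proper unlabeled scheme with kernel size $d$ and $\Delta$ tags. In particular, a pairwise inconsistent family has such a scheme of total size $d$.*

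*Proof.* Proposition 7 applies to any well-order. Decode $(T_p,i_p)$ as $\hat p$. ∎

The bound $d$ is optimal. If $|A|=d$ and $\mathcal P=C=2^A$, then all $2^d$ subsets of $A$ are needed as kernels. Notice also that the corollary only uses a bound on the shattered subsets of each individual domain, so the class as a whole may have infinite VC dimension.

**Example 9.** A *teaching set* for $c$ is a sample $p$ with $[p]=\{c\}$. Let $C$ be finite, and choose one teaching set for each concept, arbitrarily. These samples are pairwise inconsistent. So one can select at most $d$ points from the domain of each in such a way that distinct concepts receive distinct sets. This applies in particular to the classes of [HS1], in which every teaching set has $\Omega(d^2)$ points.

### 2.2. Schemes for all samples

**Definition 10.** A family $\mathcal B$ of samples *generates* a family $\mathcal P$ if every $p\in\mathcal P$ extends some $b\in\mathcal B$ with $\hat b=\hat p$. The *multiplicity* of $\mathcal B$ is
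$$\sup_{c\in C}|\{b\in\mathcal B:\hat b=c\}|.$$
A sample $b$ is a *basis* if $\hat q\ne\hat b$ for every proper restriction $q$ of $b$. The *degeneracy* of $<$ is the multiplicity of the family of all bases.

**Theorem 11.** *Let $C$ have VC dimension at most $d$, where $d\ge1$. Assume that $\mathcal P$ is generated by a family $\mathcal B$ of multiplicity at most $\Delta$, where $1\le\Delta<\omega$. Then:*

1. *$\mathcal P$ has a proper unlabeled scheme with kernel size $d$ and $\Delta$ tags.*
2. *$\mathcal P$ has a scheme of total size $O\big(d\,(1+\ln_+\frac{\ln 2\Delta}{d})\big)$.*

*Proof.* Apply Proposition 7 to $\mathcal B$. For each $p\in\mathcal P$, choose $b(p)\in\mathcal B$ with $b(p)\subseteq p$ and $\widehat{b(p)}=\hat p$.

(1) Compress $p$ to $(T_{b(p)},i_{b(p)})$. The kernel is a shattered subset of $\operatorname{dom}p$, so it has at most $d$ points. By injectivity, the pair determines $b(p)$. Hence it determines the concept $\hat p$, which extends $p$.

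(2) For $T\subseteq A$, let
$$C_T=\{\hat b: b\in\mathcal B,\ T_b=T\}.$$
By injectivity, $|C_T|\le\Delta$. As $C_T\subseteq C$, its VC dimension is at most $d$. For each non-empty $C_T$, fix a scheme given by Fact 2, with reconstruction map $\rho_T$. Let $k$ be the common bound on their kernel sizes.

Given $p\in\mathcal P$, let $T=T_{b(p)}$. Since $\hat p\in C_T$, the function $p$ is a sample of $C_T$. Let $U$ be its kernel in the scheme for $C_T$. We keep $T\cup U$, listed according to a fixed linear order of $A$. The tag has two bits for each point, recording its membership in $T$ and in $U$. From these data one recovers $T$ and $p|_U$, and outputs $\rho_T(p|_U)$, which extends $p$. The total size is at most $3(d+k)$. ∎

Samples are finite, so the bases generate the family of all samples. The theorem of the introduction follows.

**Example 12.** Bounded degeneracy does not bound the size of the bases. Let $C$ consist of the singletons of $\{1,\dots,n\}$, in their natural order, so that $d\le1$. For $j>1$, the concept $\{j\}$ has exactly two bases: the sample $j\mapsto1$, and the zero sample on $\{1,\dots,j-1\}$. The only basis of $\{1\}$ is empty. So the degeneracy is at most $2$, while a basis can have $n-1$ points.

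### 2.3. Samples produced by queries

A *query strategy* is a partial map assigning to a sample $p$ a point of $A\setminus\operatorname{dom}p$. Against a concept $c$, it starts from the empty sample and repeatedly adds the requested point with its value under $c$. A *transcript* is any sample reached at some finite stage against some concept.

**Corollary 13.** *Let $C$ be any class of VC dimension at most $d$, where $d\ge1$.*

1. *The transcripts of a query strategy have a proper unlabeled scheme of total size $d$.*
2. *The transcripts of any $2^r$ strategies together have a scheme of total size $O\big(d\,(1+\ln_+\frac{r+1}{d})\big)$.*

*Proof.* Fix a strategy. The transcripts extended by a concept $c$ are exactly those produced against $c$. They form a chain, with at most one of each finite size. If some transcript $p$ has $\hat p=c$, let $b_c$ be the shortest one. Every transcript $p$ with $\hat p=c$ belongs to this chain, and so extends $b_c$. Thus the samples $b_c$ generate the transcripts, with multiplicity one.

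For $2^r$ strategies, the union of these generating families has multiplicity at most $2^r$. Both statements now follow from Theorem 11. ∎

Part (2) covers a randomized strategy using $r$ random bits which the decoder does not know. The bound is independent of the number of queries.

## 3. Votes of few concepts

The hypothesis of Theorem 11(1) cannot be dropped, by the following result of Hanneke and Shaeiri. In it, the kernel may be a sequence with repetitions.

**Fact 14** [HS2, Theorem 1]. *There is $c_0>0$ such that for all large $d$ there is a class $C\subseteq2^A$ of VC dimension $d$ with the following property. Let $\mathcal Z$ be the family of identically zero samples $p$ with $|[p]|=1$. Then every proper scheme for $\mathcal Z$ with finitely many tags has kernel size at least $2^{c_0d}$.*

By Theorem 11, for large $d$ every well-order of this class has infinite degeneracy. We observe that a large lower bound survives when properness is relaxed to voting.

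Say that a scheme *has $r$ voters* if the labeled kernel and the tag determine a list of $r$ concepts, and the output agrees with these concepts at every point where they all agree. This includes weighted majority votes with any rule for ties.

**Proposition 15.** *There is $c>0$ such that for all large $D$ there is a class of VC dimension at most $D$ for which every scheme with finitely many tags and at most $2^{c\sqrt D}$ voters has kernel size at least $2^{c\sqrt D}$.*

*Proof.* Let $C$ be given by Fact 14, and let $r=\lfloor2^{c_0d/2}\rfloor$. For $f\in C$, define $f^*:A^r\to\{0,1\}$ by
$$f^*(a_1,\dots,a_r)=\max_i f(a_i),$$
and let $C^*=\{f^*:f\in C\}$. The map $f\mapsto f^*$ is injective, as one sees on constant tuples.

Any $n$ points of $A^r$ involve at most $nr$ points of $A$. If they are shattered by $C^*$, the Sauer–Shelah lemma gives $2^n\le(nr+1)^d$. So $C^*$ has VC dimension $O(d\log(dr))=O(d^2)$.

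Suppose that $C^*$ has a scheme with kernel size $k$ and at most $r$ voters. Repeating voters, we may assume that there are exactly $r$. Let $p\in\mathcal Z$ have domain $B$ and unique extension $f$. The zero function on $B^r$ is a sample of $C^*$. Let $f_1^*,\dots,f_r^*$ be the voters obtained from it.

We claim that $f_i=f$ for some $i$. Otherwise, for each $i$ there is $a_i\in B$ with $f_i(a_i)=1$. Then all voters take the value $1$ at $(a_1,\dots,a_r)\in B^r$, and so does the output, a contradiction.

Concatenate the retained tuples and add the index $i$ to the tag. This determines $f$, and gives a proper scheme for $\mathcal Z$ with kernel size $kr$ and finitely many tags. By Fact 14, $k\ge2^{c_0d/2}$. It remains to take $d$ to be a small constant multiple of $\sqrt D$. ∎

So the polynomial bound of [C+] cannot be obtained from a vote of polynomially many concepts.

Theorem 11 remains available for improper schemes, since it may be applied to a class larger than $C$. Moreover, its first part only needs a bound on the shattered subsets of each generating sample.

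**Problem 16.** Let $C\subseteq2^A$ have VC dimension $d$. Are there a well-ordered class $H$ with $C\subseteq H\subseteq2^A$, and a family $\mathcal B$ of multiplicity $2^{O(d)}$ generating the samples of $C$ with respect to $H$, such that $H$ has VC dimension $O(d)$ on the domain of each member of $\mathcal B$? A positive answer would give compression schemes of total size $O(d)$ for all classes.
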